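\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}

\title{A Borsuk--Ulam argument and multiplicity of non-contractible
closed geodesics on Finsler $\RP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\itshape
We give a short proof of H.~Liu's theorem that a Finsler metric on $\RP^n$ with
reversibility $\lambda$ and flag curvature
$\frac{16}{9}\bigl(\frac{\lambda}{1+\lambda}\bigr)^2<K\le1$ has at least $n-1$
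prime non-contractible closed geodesics. The proof takes place in a
finite-dimensional space of geodesic polygons. A non-contractible loop traversed
three times is still non-contractible, and it is fixed by $\Z_3$. This fixed
point allows the Borsuk--Ulam theorem to replace both the Fadell--Rabinowitz
index and Gromoll--Meyer theory. The argument uses nothing about the topology of
$\RP^n$ beyond its fundamental group, and it yields a lower bound for the number
of short closed geodesics in every non-trivial free homotopy class of a
positively curved compact Finsler manifold. We also prove Liu's two companion
theorems.
\end{abstract}

\section{Introduction and main results}

This paper concerns the number of non-contractible closed geodesics of a
positively curved Finsler metric on $\RP^n$, $n\ge2$. Its aim is to reach the
known lower bound $n-1$ by elementary means.

Let $(M,F)$ be a compact connected Finsler manifold without boundary. We write
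$K$ for its flag curvature, $L$ for length, and $\lambda=\max\{F(-v):F(v)=1\}$
for its reversibility. Closed geodesics are non-constant maps $c:S^1=\R/\Z\to M$
of constant speed. When counting them, we identify $c$ with its shifts
$(s\cdot c)(t)=c(t+s)$. The iterates of $c$ are the loops $c^r(t)=c(rt)$, and $c$
is \emph{prime} if it is not an iterate with $r\ge2$. Every closed geodesic $c$ is
the $r$-th iterate of a prime one for a unique $r=\mult(c)$, and $s\cdot c=c$
exactly when $rs\in\Z$. The metric is \emph{bumpy} if no closed geodesic has $1$
as an eigenvalue of its linearized Poincar\'e map.

On a simply connected manifold, unbounded Betti numbers of the free loop space
force infinitely many prime closed geodesics, by Gromoll and Meyer \cite{GrM}.
Spheres escape this criterion, and Katok \cite{Kat} constructed Finsler metrics
on $S^n$ with only $2[\frac{n+1}{2}]$ prime closed geodesics; see \cite{Zil}.
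Bangert and Long \cite{BaL} proved that there are always two on $S^2$. Under
curvature pinching, lower bounds growing with $n$ were found by Ballmann,
Thorbergsson and Ziller \cite{BTZ2} for Riemannian metrics and by Rademacher
\cite{Rad2,Rad5} for Finsler metrics.

For manifolds that are not simply connected, early multiplicity results are in
\cite{BTZ1,BaH}. The non-contractible loop space of $\RP^n$ was studied by Xiao
and Long \cite{XiL} and by Taimanov \cite{Tai}. Two non-contractible closed
geodesics exist for every bumpy metric on $\RP^n$ \cite{LiX}, and more generally
whenever the metric is bumpy and $\pi_1(M)=\Z_2$ \cite{DLW}. Under pinching, Liu
\cite{Liu} obtained the following three theorems. Liu and Wang \cite{LiW} later
extended them to space forms by the same method.

\begin{theorem}\label{T1}
Let $F$ be a Finsler metric on $\RP^n$ with
$\frac{16}{9}\bigl(\frac{\lambda}{1+\lambda}\bigr)^2<K\le1$. Then $F$ has at
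least $n-1$ prime non-contractible closed geodesics.
\end{theorem}

\begin{theorem}\label{T2}
Let $F$ be a bumpy Finsler metric on $\RP^n$ with
$\frac{64}{25}\bigl(\frac{\lambda}{1+\lambda}\bigr)^2<K\le1$. Then $F$ has at
least $2[\frac{n+1}{2}]$ prime non-contractible closed geodesics.
\end{theorem}

\begin{theorem}\label{T3}
Let $m$ be an integer with $\frac{n-1}{2}\le m<n-1$, and let $F$ be a Finsler
metric on $\RP^n$ with
$\frac{4m^2}{(n-1)^2}\bigl(\frac{\lambda}{1+\lambda}\bigr)^2<K\le1$. Then $F$ has
at least $m+1$ prime non-contractible closed geodesics.
\end{theorem}

The statements in \cite{Liu} also assume that $F$ is irreversible, which is not
needed, and list upper bounds on $\lambda$, which follow from the curvature
inequalities. We deduce Theorems \ref{T1} and \ref{T3} from one counting theorem.

\begin{theorem}\label{T4}
Let $(M,F)$ be a compact Finsler manifold of dimension $n\ge2$ with
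$K\ge\delta>0$. Let $h$ be a non-trivial free homotopy class and $j\ge2$ an
integer. Denote by $\cC$ the set of closed geodesics in $h$, prime or not, of
length at most $j\pi/\sqrt\delta$. Then either $\cC$ is infinite, or its members
have at least $j(n-1)/2$ different lengths.
\end{theorem}

\begin{remark}
(i) Here is the proof of Theorem \ref{T1} in outline. Let $X$ be the space of
non-contractible polygons whose energy is at most, roughly, that of a geodesic of
length $2\pi/\sqrt\delta$. The pinching makes every closed geodesic in $X$ prime.
If there are $k$ of them, then $X$ has a $\Z_3$-equivariant map to $S^{2k-1}$. A
third iterate $z$ is a fixed point of $\Z_3$, so $\Z_3$ also acts on the space of
paths from $X$ to $z$. This path space is $(2n-4)$-connected, because closed
geodesics outside $X$ have index at least $2n-2$. The Borsuk--Ulam theorem now
gives $k\ge n-1$.

(ii) The proofs in \cite{Liu,LiW} follow \cite{Rad2} and use the
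Fadell--Rabinowitz index \cite{FaR} on the free loop space. They show that this
index is unbounded, by bumpy approximation and comparison with a Katok metric.
They then locate its jumps by means of the Gromoll--Meyer critical modules of
degenerate orbits. Theorem \ref{T3} requires in addition an inequality for mean
indices. None of these steps occurs below. We share with those papers one
geometric input, Rademacher's lower bound for the length of a single closed
geodesic (Lemma \ref{length}). It serves only to rule out iterates, and Theorem
\ref{T4} does not depend on it.

(iii) The proof of Theorem \ref{T2} in \cite{Liu} is a direct Morse count which
does not involve the Fadell--Rabinowitz index. We keep that count and claim no
novelty for it. We include it for completeness, and read off the Betti numbers
from the round metric instead of quoting the cohomology ring from \cite{Tai}.
\end{remark}

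Throughout, $[a]$ is the integer part of $a$, $\Z_q$ is the cyclic group of order
$q$, and all maps are continuous. In Sections 2 and 3 the data $M,F,\delta,h,j$
are those of Theorem \ref{T4}, and
\[
\mu=j(n-1)\ge2,\qquad a_0=j^2\pi^2/\delta .
\]

\section{Morse theory of non-contractible geodesic polygons}

We use the classical approximation of loops by broken geodesics; see
\cite[\S16]{Mil}, and \cite{BCS,Rad4} for the Finsler background. Let $\dist$ be
the distance of $F$, which need not be symmetric. For small $\rho>0$, geodesics
of length less than $\rho$ are minimal. Moreover, on the set $\{\dist<\rho\}$ the
minimal geodesic from one point to another is unique and depends continuously on
its ends, and $\dist^2$ is $C^1$, and smooth off the diagonal.

Fix an integer $q\ge2$ and a closed geodesic $c_*$ with $c_*^q\in h$. They will
be specified in Section 3. Choose $b>\max\{a_0,L(c_*^q)^2\}$ and a multiple $N$
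of $q$ with $N>b/\rho^2$. For $x=(x_i)_{i\in\Z/N\Z}\in M^N$ put
\[
E(x)=N\sum_i\dist(x_i,x_{i+1})^2,\qquad (Tx)_i=x_{i+N/q}.
\]
The shift $T$ generates an action of $\Z_q$ which preserves $E$. If $E(x)<b$,
then $\dist(x_i,x_{i+1})<\rho$ for all $i$, so minimal geodesics join the
vertices to a loop $\gamma_x$ with $\gamma_x(i/N)=x_i$. A closed geodesic $c$
with $L(c)^2<b$ gives the polygon $x(c)=(c(i/N))_i$, and
\begin{equation}\label{poly}
\gamma_{x(c)}=c,\qquad E(x(c))=L(c)^2,\qquad Tx(c)=x(\tfrac1q\cdot c).
\end{equation}
In particular,
\[
z=x(c_*^q)\quad\text{is a fixed point of }T.
\]

Let $P$ be the connected component of $\{E<b\}$ containing $z$. It is an open
$T$-invariant subset of $M^N$, and $\gamma_x\in h$ for all $x\in P$. The sets
$P^t=\{x\in P:E(x)\le t\}$ are compact for $t<b$. From now on $E$ is regarded as
a $C^1$ function on $P$. By the first variation formula, $x$ is critical exactly
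when the incoming and outgoing velocities of $\gamma_x$ agree at every vertex.
Since $h$ is non-trivial, this means that $x=x(c)$ for a closed geodesic
$c\in h$. Consecutive vertices of such a polygon are different, so $E$ is smooth
near its critical set. Hence Sard's theorem applies to $E$.

The first lemma is the Bonnet--Myers estimate (compare \cite[Lemma 1]{Rad5}).

\begin{lemma}\label{index}
A closed geodesic $c$ with $L(c)^2>a_0$ has Morse index at least $\mu$. If
$c=\gamma_x$ with $x\in P$, then the Hessian of $E$ at $x$ also has index at
least $\mu$.
\end{lemma}

\begin{proof}
Along $c|_{[0,1]}$ use the fundamental tensor and the covariant derivative
determined by $\dot c$. Choose parallel orthonormal fields $e_1,\dots,e_{n-1}$
normal to $\dot c$. The fields $\sin(r\pi t)e_l(t)$, with $1\le r\le j$ and
$1\le l\le n-1$, span a space $\mathcal V$ of dimension $\mu$. For small
$V\in\mathcal V$ let $c_V(t)=\exp_{c(t)}V(t)$, where $\exp$ belongs to an
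auxiliary Riemannian metric, and let $\cE(V)=\int_0^1F(\dot c_V)^2dt$. By the
second variation formula, for $V\ne0$,
\[
\tfrac12\,d^2\cE_0(V,V)\le\int_0^1\bigl(|V'|^2-\delta L(c)^2|V|^2\bigr)dt
\le\bigl(j^2\pi^2-\delta L(c)^2\bigr)\int_0^1|V|^2dt<0 .
\]
This proves the first assertion.

Now put $\Pi(V)=(c_V(i/N))_i$. The Cauchy--Schwarz inequality gives
$E(\Pi(V))\le\cE(V)$, with equality at $V=0$. So the Hessian of $E\circ\Pi$ at
$0$ is negative definite. It is the pull-back by $d\Pi_0$ of the Hessian of $E$
at the critical point $x$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{conn}
Let $a\in(a_0,b)$ be a regular value of $E$, and let $0\le r<\mu$. Then every map
$(D^r,\partial D^r)\to(P,P^a)$ is homotopic, relative to $\partial D^r$, to a map
into $P^a$.
\end{lemma}

\begin{proof}
The image lies in $P^t$ for some regular value $t\in(a,b)$. The critical points
in $\{a<E<t\}$ form a compact set, and they have index at least $\mu$ by Lemma
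\ref{index}. Make a $C^2$-small perturbation of $E$, supported near this set, so
that all critical points in $\{a<E<t\}$ become non-degenerate. This does not
change $P^a$ or $P^t$. The indices are still at least $\mu$, since negative
definiteness on a subspace is an open condition \cite[Lemma 22.4]{Mil}.

By the fundamental theorem of Morse theory \cite[\S3]{Mil}, $P^t$ is obtained
from $P^a$, up to homotopy, by attaching cells of dimension at least $\mu$.
(Smoothness is needed only near the critical points. Elsewhere one flows along
any smooth vector field on which the differential is negative.) A disc of
dimension $r<\mu$ can be pushed off these cells.
\end{proof}

\section{A $\Z_q$-index for non-contractible closed geodesics}

Measuring a space by its equivariant maps to spheres goes back to
Krasnosel'skii's genus for $\Z_2$ and to Benci's index \cite{Ben} for $S^1$. The
two lemmas of this section are standard in that theory. That suitable iterates of
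a loop of finite order return to its homotopy class was exploited in \cite{BTZ1},
and the finite cyclic symmetries of the loop space are used in \cite{Hin}. The
step for which we know no earlier source is the use of the fixed point $z$, in
the proof of Theorem \ref{T4}, in place of any computation of the topology of the
loop space.

Put $\omega=e^{2\pi\sqrt{-1}/q}$. A map $u$ from a $\Z_q$-space to $\C^k$ is
called \emph{equivariant} if $u\circ T=\omega u$, where $T$ is the generator. We
need the Borsuk--Ulam theorem in the following form.

\begin{lemma}[Dold \cite{Dol}; see {\cite[Theorem 6.2.6]{Mat}}]\label{dold}
If an $r$-connected $\Z_q$-space $Y$, $r\ge0$, has an equivariant map
$u:Y\to\C^k\setminus\{0\}$, then $2k\ge r+2$.
\end{lemma}

\begin{proof}
We recall the argument. Suppose that $2k-1\le r$. The unit sphere $S\subset\C^k$
has a cell decomposition whose cells are freely permuted by $\Z_q$. Since $Y$ is
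$r$-connected, we can build an equivariant map $v:S\to Y$ one orbit of cells at a
time, and $v$ is null-homotopic. So $(u/|u|)\circ v:S\to S$ has Lefschetz number
$1$. But the Lefschetz number of an equivariant self-map of $S$ is divisible by
$q$, as one sees by taking traces on cellular chains.
\end{proof}

The next lemma is the Lusternik--Schnirelmann principle: each critical level
costs at most one complex coordinate.

\begin{lemma}\label{LS}
Let $C$ be the set of critical points of $E$ in $P^{a_0}$. Suppose that $E$ takes
exactly $k<\infty$ values on $C$, and that there is an equivariant map
$\psi:C\to\C\setminus\{0\}$. Then for some $a\in(a_0,b)$ there is an equivariant
map $u:P\to\C^k$ without zeros on $P^a$.
\end{lemma}

\begin{proof}
Extend $\psi$ to a map $P\to\C$ by Tietze's theorem, and make the extension
equivariant by passing to $\frac1q\sum_{r=0}^{q-1}\omega^{-r}\psi\circ T^r$. For
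$t<b$ let $\iota(t)\in\{0,1,\dots,\infty\}$ be the least $l$ for which some
equivariant map $P\to\C^l$ has no zero on $P^t$. The function $\iota$ is
non-decreasing, and it vanishes for $t\le0$, where $P^t$ is empty.

Fix $t\le a_0$. Put $\psi_t=\psi$ if $t$ is a critical value, and $\psi_t=0$
otherwise. The compact set $Z=\{E=t,\ \psi_t=0\}$ contains no critical point. A
partition of unity, followed by averaging, gives a smooth $T$-invariant vector
field $\xi$ with compact support in $P$, such that $dE(\xi)\le0$ everywhere and
$dE(\xi)<0$ on $Z$. Its time-one map $\phi$ commutes with $T$, and
$E(\phi(x))<t$ whenever $E(x)\le t$ and $\psi_t(x)=0$. By compactness there is
$\varepsilon\in(0,b-t)$ such that
\[
E(x)\le t+\varepsilon\ \text{ and }\ \psi_t(x)=0
\quad\Longrightarrow\quad E(\phi(x))\le t-\varepsilon .
\]
Thus, if an equivariant map $u$ has no zero on $P^{t-\varepsilon}$, then the
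equivariant map $(u\circ\phi,\psi_t)$ has no zero on $P^{t+\varepsilon}$. When
$t$ is a regular value, the last coordinate can be dropped.

So $\iota$ is constant near every regular value $t\le a_0$, and it increases by
at most one across each of the $k$ critical values. Hence $\iota(a)\le k$ for $a$
slightly larger than $a_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Assume that $\cC$ is finite, and let $c_*$ be a shortest closed geodesic in $h$.
By the Bonnet--Myers theorem $\pi_1(M)$ is finite, so $c_*^p$ is contractible for
some $p\ge2$. Put
\[
q=1+p\prod_{c\in\cC}\mult(c).
\]
(In the situation of Theorem \ref{T1}, taking $p=2$ gives $q=3$.) Then
$c_*^q\in h$, and we form $P$ and $z$ as in Section 2.

The critical set $C$ of $E$ in $P^{a_0}$ is contained in the union of the
finitely many disjoint circles $\{x(s\cdot c):s\in S^1\}$, $c\in\cC$. On these
circles define
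\[
\psi(x(s\cdot c))=e^{2\pi\sqrt{-1}\,(1-q)s}.
\]
This is well defined because $\mult(c)$ divides $q-1$. It is equivariant because,
by \eqref{poly}, $T$ replaces $s$ by $s+\frac1q$. Let $k$ be the number of values
of $E$ on $C$. It is at most the number of different lengths in $\cC$. Lemma
\ref{LS} gives $a>a_0$ and an equivariant map $u:P^a\to\C^k\setminus\{0\}$. After
decreasing $a$, we may assume that it is a regular value.

Consider the path space
\[
Y=\{w:[0,1]\to P\ :\ w(0)\in P^a,\ w(1)=z\}.
\]
Since $Tz=z$, the group $\Z_q$ acts on $Y$, and $w\mapsto u(w(0))$ is an
equivariant map $Y\to\C^k\setminus\{0\}$. The space $Y$ is the homotopy fibre of
the inclusion of $P^a$ into the connected manifold $P$, so
$\pi_r(Y,w)\cong\pi_{r+1}(P,P^a,w(0))$ for all $r\ge0$. By Lemma \ref{conn}, $Y$
is therefore non-empty and $(\mu-2)$-connected. Lemma \ref{dold} gives
$2k\ge\mu=j(n-1)$.
\end{proof}

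\section{Multiplicity of non-contractible closed geodesics on $(\RP^n,F)$}

To pass from Theorem \ref{T4} to prime geodesics we use the following length
estimate.

\begin{lemma}[Rademacher {\cite[Theorems 1 and 4]{Rad3}}]\label{length}
If a compact simply connected Finsler manifold of dimension at least two
satisfies $\bigl(\frac{\lambda}{1+\lambda}\bigr)^2<K\le1$, then all its closed
geodesics have length at least $\pi\frac{1+\lambda}{\lambda}$.
\end{lemma}

Let $M=\RP^n$, let $h$ be the non-trivial free homotopy class, and put
\[
\delta=\min K,\qquad \theta=\frac{1+\lambda}{2\lambda}\sqrt\delta .
\]
The lower curvature bounds in Theorems \ref{T1}, \ref{T2} and \ref{T3} say that
$\theta>\frac23$, $\theta>\frac45$ and $\theta>\frac{m}{n-1}$ respectively. In
each case $\theta>\frac12$, so Lemma \ref{length} applies to the lifted metric on
$S^n$.

Since $\pi_1(M)=\Z_2$, the closed geodesics in $h$ are the iterates $c^r$ with
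$r$ odd and $c$ prime and non-contractible. For such a $c$, the loop $c^2$ lifts
to a closed geodesic on $S^n$, so
$L(c)\ge\pi\frac{1+\lambda}{2\lambda}=\theta\pi/\sqrt\delta$. Consequently
\begin{equation}\label{iter}
L(c^r)\le j\pi/\sqrt\delta\quad\Longrightarrow\quad r\le j/\theta .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Theorem \ref{T4} with $j=2$, the class $h$ contains at least $n-1$ closed
geodesics of length at most $2\pi/\sqrt\delta$. Since $2/\theta<3$, all of them
are prime by \eqref{iter}.
\end{proof}

For the bumpy case, let $\Lambda_h$ be the space of $H^1$ loops in the class $h$,
and put $b_i=\dim H_i^{S^1}(\Lambda_h;\Q)$ and $\beta=2[\frac{n+1}{2}]$. The
equivariant Morse inequalities \cite{Hin,Rad1} state that a bumpy metric has at
least $b_i$ closed geodesics of index $i$ in $h$, iterates included. The numbers
$b_i$ were determined in \cite{Tai}. We compute what we need from the round
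metric, as is done in \cite{Hin,Wan}.

\begin{lemma}\label{betti}
$\sum_{i<4(n-1)}b_i=2\beta-1$.
\end{lemma}

\begin{proof}
For the round metric, the critical set of the energy on $\Lambda_h$ consists of
the manifolds $B_r$, $r$ odd, of projective lines traversed $r$ times. Each has
dimension $2n-1$. Normal fields along such a line are maps $f:\R\to\R^{n-1}$ with
$f(t+1)=-f(t)$, and the index form is $\int_0^1(|f'|^2-r^2\pi^2|f|^2)dt$.
Expanding $f$ in $\cos\nu\pi t$ and $\sin\nu\pi t$, $\nu$ odd, shows that $B_r$
is a non-degenerate critical manifold of index $(r-1)(n-1)$.

The quotient $B_r/S^1$ is the Grassmannian $Q$ of oriented planes in $\R^{n+1}$,
a complex quadric of real dimension $2(n-1)$. It is simply connected, and its
rational homology lies in even degrees and has total dimension $\beta$. The Borel
construction of $B_r$ fibres over $Q$ with fibre $B\Z_r$. So it has the rational
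homology of $Q$, and its fundamental group has odd order, which makes the
negative bundle orientable. Thus $B_r$ contributes $H_*(Q;\Q)$, shifted by
$(r-1)(n-1)$, to the equivariant Morse--Bott inequalities. All contributions lie
in even degrees, so the inequalities are equalities. In degrees below $4(n-1)$ we
get $\beta$ classes from $B_1$, all but the top one of the $\beta$ classes from
$B_3$, and nothing else.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $k$ be the number of prime non-contractible closed geodesics. By the Morse
inequalities and Lemma \ref{betti}, the class $h$ contains at least $2\beta-1$
closed geodesics of index less than $4(n-1)$. By Lemma \ref{index} with $j=4$,
they have length at most $4\pi/\sqrt\delta$. Since $4/\theta<5$, \eqref{iter}
shows that each of them is $c$ or $c^3$ with $c$ prime. Hence $2k\ge2\beta-1$,
that is, $k\ge\beta$.
\end{proof}

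\begin{proof}[\bf Proof of Theorem \ref{T3}]
Suppose that the number $k$ of prime non-contractible closed geodesics is finite.
By \eqref{iter}, each of them has at most $\frac12(j/\theta+1)$ odd iterates of
length at most $j\pi/\sqrt\delta$. Theorem \ref{T4} gives
$k(j/\theta+1)\ge j(n-1)$ for all $j\ge2$. Letting $j\to\infty$, we obtain
$k\ge\theta(n-1)>m$.
\end{proof}

\end{document}
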